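\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Rg}{\mathbb{R}_{\geqslant 0}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Qo}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\Hr}{\widetilde{H}}
\newcommand{\dd}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Int}{int}

\newcounter{stmcounter}[section]
\renewcommand{\thestmcounter}{\thesection.\arabic{stmcounter}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[stmcounter]{Proposition}
\newtheorem{lem}[stmcounter]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[stmcounter]{Definition}
\theoremstyle{remark}
\newtheorem{con}[stmcounter]{Construction}

\begin{document}

\title{Orbit spaces of complexity one torus actions and double suspensions}
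\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T^{n-1}$ act effectively on a closed orientable manifold $X^{2n}$ with isolated fixed points, connected stabilizers and $H^{\odd}(X^{2n};\Zo)=0$. If the weights are in $j$-general position, the orbit space is known to be $(j+1)$-acyclic, and all $(j+2)$-fold suspensions are known to occur. We determine the possible homology groups of the orbit space for every $n$ and $j$. We realize every $(j+1)$-connected double suspension of a finite complex, and prove that for $j\geqslant5$ there are no other simply connected orbit spaces up to homotopy. The bound $5$ is sharp: there is an action in $4$-general position whose orbit space has a nonzero cup product. On the other hand, $\HP^2$ and $S^k\times S^k$, $k\geqslant 4$, do not occur for any~$j$.
\end{abstract}

\maketitle

\section{Introduction}

Let the compact torus $T=T^{n-1}$, $n\geqslant2$, act smoothly on a closed connected orientable manifold $X=X^{2n}$. We call the action \emph{admissible} if it is effective, its fixed point set is finite and nonempty, its stabilizers are connected, and $H^{\odd}(X)=0$. (Coefficients are in $\Zo$ unless others are indicated.) Such an action has complexity one and is equivariantly formal. For $1\leqslant j\leqslant n-1$, it is in \emph{$j$-general position} if any $j$ tangent weights at any fixed point are linearly independent. The case $j=1$ imposes no condition, and the case $j=n-1$ is called \emph{general position}. We ask which spaces occur as the orbit space $Q=X/T$.

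Ayzenberg and Cherepanov~\cite{AC} realized the homotopy type of $\Sigma^3M$ for any finite complex $M$, and that of $\Sigma^{j+2}M$ by an action in $j$-general position. Their actions are Hamiltonian, and $n$ grows with the number of vertices of $M$. By the work of Karshon and Tolman~\cite{KT}, the orbit space of a Hamiltonian admissible action is always a triple suspension. In the opposite direction, Ayzenberg and Masuda~\cite{AM} proved that $j$-general position forces $Q$ to be $(j+1)$-acyclic, and that in general position $Q$ is a homology $(n+1)$-sphere. Further acyclicity results were obtained in~\cite{AMS}.

There is a gap between these results already in homology, since $H_{j+2}(\Sigma^{j+2}M)$ has no torsion. It is natural to ask whether $(j+1)$-acyclicity is the only restriction on $Q$. We show that this is so for homology groups but not for homotopy types. Our first result replaces $j+2$ suspensions by two, with $n$ depending only on $j$ and the dimension of the complex.

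\begin{thm}\label{thmReal}
Let $j\geqslant1$ and let $Y$ be a finite $(j-1)$-connected complex. For every $n\geqslant 2\max(\dim Y,j)+4$ there is an admissible action of $T^{n-1}$ in $j$-general position on a quasitoric manifold $X^{2n}$ with $X^{2n}/T^{n-1}\simeq\Sigma^2Y$.
\end{thm}

For homology we get a complete answer in each dimension. General position is excluded below because it is settled by~\cite{AM}.

\begin{thm}\label{thmHom}
Let $1\leqslant j\leqslant n-2$, and let $\Lambda_i$, $i\geqslant0$, be finitely generated abelian groups. The following are equivalent.
\begin{enumerate}
\item There is an admissible action on a $2n$-manifold, in $j$-general but not in general position, with $\Hr_i(Q)\cong\Lambda_i$ for all $i$.
\item $\Lambda_i=0$ unless $j+2\leqslant i\leqslant n$, and the groups $\Lambda_{n-1}$, $\Lambda_n$ are free.
\end{enumerate}
\end{thm}

For example, $H_3(Q)$ can have torsion if and only if $n\geqslant5$. Our main result is the converse of Theorem~\ref{thmReal}. It applies to all admissible actions, not only to restrictions of $T^n$-actions.

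\begin{thm}\label{thmConv}
Let $j\geqslant5$. For any admissible action in $j$-general position there are a finite $(j-1)$-connected complex $Y$ and a map $Q\to\Sigma^2Y$ inducing an isomorphism in integral homology.

Consequently, a simply connected CW-complex is homotopy equivalent to the orbit space of an admissible action in $j$-general position if and only if it is homotopy equivalent to $\Sigma^2Y$ for a finite $(j-1)$-connected complex $Y$.
\end{thm}

Recall that $Q$ is simply connected whenever $X$ is \cite[Cor.~II.6.3]{Bredon}. The last theorem shows that the bound $j\geqslant5$ is optimal, and that a weaker restriction holds for all $j$.

\begin{thm}\label{thmCup}
\begin{enumerate}
\item For any admissible action, if two classes in $H^*(Q;\Zo/2)$ of degrees at least $4$ have a nonzero product of degree $d$, then $H^{d-2}(Q;\Zo/2)\neq0$. In particular, $Q$ is not homotopy equivalent to $\HP^2$ or to $S^k\times S^k$, $k\geqslant4$.
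\item There is an admissible action in $4$-general position on a simply connected manifold such that two classes in $H^7(Q;\Qo)$ have a nonzero product.
\end{enumerate}
\end{thm}

Thus for every $j$ some $(j+1)$-connected finite complex is not an orbit space. We do not obtain a full list of homotopy types for $j\leqslant4$, and for $j\geqslant5$ we describe non-simply connected orbit spaces only up to homology equivalence.

Section~\ref{secPrelim} describes the local structure of $Q$. In Section~\ref{secReal} we prove Theorems~\ref{thmReal} and~\ref{thmHom}, using the description of quotients of quasitoric manifolds and the Alexander duality argument from~\cite{AC}. Theorem~\ref{thmConv} is proved in Section~\ref{secConv}. The main step is to extend the action locally to an $n$-torus near the most singular orbits. This is a geometric counterpart of the extension theorems for GKM graphs in~\cite{AMS,GS}. It shows that, apart from homology of low degree, $Q$ is the Thom space of a plane bundle. The bundle is trivial for $j\geqslant 5$, while in Section~\ref{secCup} its Euler class accounts for both parts of Theorem~\ref{thmCup}.

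\section{Preliminaries}\label{secPrelim}

Fix an admissible action. For $x\in X$, the connected component $X_G$ of $X^{T_x}$ through $x$ is called a \emph{face submanifold}, and $G=X_G/T$ is a \emph{face}. We write $T_G=T_x$, and call the points of $X_G$ with stabilizer $T_G$ \emph{generic}. The \emph{rank} of $G$ is $\dim T/T_G$, and $Q_r$ is the union of the faces of rank at most $r$. Every face submanifold contains a fixed point and satisfies $H^{\odd}(X_G)=0$ \cite[Lemma~2.2]{MP}.

\begin{con}\label{conLocal}
We recall the local models, see \cite{A,Cher}. The tangent representation at a fixed point identifies $T$ with the kernel of a character $t_1^{a_1}\cdots t_n^{a_n}$ of $T^n$. A vector whose only zero coordinate is the $i$-th one has stabilizer $\{t_i^{a_i}=1\}$, so $a_i\in\{0,\pm1\}$. After conjugating some coordinates, $T=\{\prod_{i\in I}t_i=1\}$, where $|I|\geqslant2$ because the fixed point is isolated. The action is in $j$-general position if and only if $|I|\geqslant j+1$ at all fixed points.

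Since every face contains a fixed point, the slice representation at any $x\in X$ has the form
\[
\Co^c\times\Co^k\times\Ro^r,\qquad T_x=\{t\in T^c\mid t_1\cdots t_c=1\}\times T^k,
\]
where $c=0$ or $c\geqslant2$. We call $(c,k)$ the \emph{type} of $x$. The type of a face is that of its generic points. For $c\geqslant2$, the monomial $z_1\cdots z_c$ and the vector $(|z_1|^2,\ldots,|z_c|^2)$, taken modulo the diagonal, identify a neighborhood of $x$ in $Q$ with
\begin{equation}\label{eqChart}
\Co\times\Ro^{c-1}\times\Rg^k\times\Ro^r.
\end{equation}
For $c=0$ the neighborhood is $\Rg^k\times\Ro^r$. Hence $Q$ is a compact topological $(n+1)$-manifold whose boundary consists of the points with $k>0$. The boundary is empty exactly in general position.

If a face $G$ has type $(c,k)$ with $c\geqslant2$, then it has rank $n-c-k$ and $\dim X_G=2(n-c-k)$, so $X_G$ has complexity zero. By \cite[Thm.~2]{MP}, $(G,\dd G)$ is a homology cell of dimension $n-c-k$. Here $\dd G$ is the union of the proper subfaces, and $G\setminus\dd G$ is the set of generic points. For $c\geqslant2$ let $Z_c\subset Q$ be the set of points of types $(c',k)$ with $c'\geqslant c$. It is a closed union of faces. We put
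\[
Z=Z_3.
\]
\end{con}

\begin{prop}[{\cite[Lemma~3.3, Thm.~2]{AM}, \cite[Sect.~3]{AMS}}]\label{propKnown}
For an admissible action in $j$-general position, with coefficients in $\Zo$ or in a prime field,
\begin{enumerate}
\item $H^i(Q,Q_{n-2})=0$ for $i<n-1$;
\item $\Hr^i(Q)=0$ for $i\leqslant j+1$;
\item $\Hr^i(Q_r)=0$ for $i\leqslant\min(r-1,j+1)$.
\end{enumerate}
\end{prop}

These statements are formulated in \cite{AM,AMS} over $\Zo$ and $\Qo$. They are deduced there from the exactness of the Atiyah--Bredon sequence. For connected stabilizers this sequence is also exact over $\Zo/p$ \cite[Thm.~2.1]{FP}, and the proofs apply without change. It follows that $\Hr_i(Q)=0$ for $i\leqslant j+1$, and in particular $Q$ is orientable.

An open subset of $Q$ is homotopy equivalent to its intersection with $\Int Q=Q\setminus\dd Q$. If $M\subset\Int Q$ is open and $S$ is closed in $M$, then Poincar\'e--Lefschetz duality gives
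\begin{equation}\label{eqDual}
H_i(M,M\setminus S)\cong H_c^{n+1-i}(S).
\end{equation}

\begin{lem}\label{lemCompl}
The graded group $H_*(Q,Q\setminus Z)$ is finitely generated and vanishes in degrees $\leqslant3$. The group $H_3(Q\setminus Z)$ is free, and $H_i(Q\setminus Z)=0$ for $i\geqslant4$.
\end{lem}

\begin{proof}
The set $\Int Q\setminus Z_2$ is the set $Q\setminus Q_{n-2}$ of free orbits. By duality and Proposition~\ref{propKnown}(1),
\[
H_i(Q\setminus Z_2)\cong H^{n+1-i}(Q,Q_{n-2})=0\quad\text{for } i\geqslant3.
\]
The set $\Int Q\cap(Z_c\setminus Z_{c+1})$ is the disjoint union of the open homology $(n-c)$-cells $G\setminus\dd G$, where $G$ runs over the faces of type $(c,0)$. By~\eqref{eqDual}, the group $H_*(Q\setminus Z_{c+1},Q\setminus Z_c)$ is free, finitely generated, and concentrated in degree $c+1$. The case $c=2$ gives the statements on $Q\setminus Z$, and the cases $c\geqslant3$ give the statement on the pair.
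\end{proof}

\section{Proof of Theorems~\ref{thmReal} and~\ref{thmHom}}\label{secReal}

We use the standard facts on quasitoric manifolds from \cite{DJ,BP}.

\begin{con}\label{conQuasi}
Let $K$ be a nonempty compact subpolyhedron of $S^{n-1}$ with $\dim K\leqslant n-2-j$. Regard $K$ as a finite union of polyhedral cones in $\Ro^n$, and choose an essential central hyperplane arrangement such that each of these cones is a union of its faces. The fan of the arrangement is the normal fan of a zonotope. So $K$ is a subcomplex of the boundary of a convex $n$-polytope $\Pi$, the polar of this zonotope.

The barycentric subdivision of $\dd\Pi$ is the boundary of a simplicial polytope. Let $P$ be the dual simple polytope. Its facets $\F_\sigma$ correspond to the proper nonempty faces $\sigma$ of $\Pi$, and its vertices correspond to complete flags of faces. Let $e_0,\ldots,e_{n-1}$ be a basis of $\Zo^n$. We modify the usual coloring by dimension as follows:
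\[
\lambda(\F_\sigma)=\begin{cases}
e_{\dim\sigma},&\text{if }\sigma\subset K\text{ or }\dim\sigma=n-1,\\
e_{\dim\sigma}+e_{n-1},&\text{otherwise.}
\end{cases}
\]
A complete flag has one face of each dimension, so the values of $\lambda$ at any vertex form a basis. Let $X_K$ be the quasitoric manifold of $(P,\lambda)$. Let $p\colon T^n\to S^1$ be the last coordinate, and $T=\ker p$. Finally, let $A\subset\dd P$ be the union of the facets $\F_\sigma$ with $\sigma\not\subset K$.
\end{con}

\begin{lem}\label{lemQuasi}
Every vertex of $P$ lies in at least $j+1$ facets of $A$, and $A\simeq S^{n-1}\setminus K$. The action of $T$ on $X_K$ is admissible, in $j$-general but not in general position, and $X_K/T\simeq\Sigma^2(S^{n-1}\setminus K)$.
\end{lem}

\begin{proof}
A flag contains at most $\dim K+1\leqslant n-1-j$ faces of $K$, which proves the first statement. Both $A$ and $S^{n-1}\setminus K$ deformation retract onto the full subcomplex of the barycentric subdivision spanned by the faces not in $K$.

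The value of $p$ on $\lambda(\F_\sigma)$ is $1$ for the facets of $A$ and $0$ for the other facets. So in the tangent representation at a vertex we have $T=\{\prod_{i\in I}t_i=1\}$, where $I$ is the set of facets of $A$ at this vertex. Hence the fixed points are isolated and the action is in $j$-general position. It is not in general position since $K\neq\varnothing$. Each stabilizer is the kernel, on a coordinate subtorus, of a product of distinct coordinates, so it is connected. Quasitoric manifolds are orientable and have no odd cohomology.

As observed in~\cite{AC}, $X_K/T$ is obtained from $P\times S^1$ by collapsing the circles over $A$. It is therefore the homotopy pushout of $P\times S^1\leftarrow A\times S^1\to A$. Since $P$ is contractible, this is the join $A*S^1\simeq\Sigma^2A$.
\end{proof}

\begin{lem}\label{lemSpine}
Let $Y$ be a finite $(j-1)$-connected complex and $N\geqslant2\max(\dim Y,j)+3$. There is a nonempty subpolyhedron $K\subset S^N$ with $\dim K\leqslant N-1-j$ and $S^N\setminus K\simeq Y$.
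\end{lem}

\begin{proof}
We may assume that $Y$ is a subpolyhedron of $S^N$. Let $R$ be its regular neighborhood, and let $R'$ be the closure of $S^N\setminus R$. The pair $(S^N,R)$ is $j$-connected. So for $i\leqslant j$ any map $(D^i,\dd D^i)\to(R',\dd R')$ can be deformed into $R$ inside $S^N$, relative to $\dd D^i$. As $i+1+\dim Y<N$, the deformation can be made to miss $Y$. There is a retraction $S^N\setminus Y\to R'$ taking $R\setminus Y$ to $\dd R'$. Hence $(R',\dd R')$ is $j$-connected.

Wall's theorem \cite[Thm.~3]{Wall} says that a compact $N$-manifold which is $j$-connected relative to its boundary, with $j\leqslant N-4$, has a handle decomposition on the boundary without handles of index $\leqslant j$. In the dual decomposition of $R'$ all handles have index at most $N-1-j$. Thus $R'$ is a regular neighborhood of a polyhedron $K$ of at most this dimension \cite[Ch.~3 and~6]{RS}. Then $R'\setminus K\cong\dd R'\times[0,1)$, and so $S^N\setminus K\simeq R\simeq Y$.
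\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmReal}]
Apply Lemma~\ref{lemSpine} with $N=n-1$, and then Lemma~\ref{lemQuasi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmHom}]
Assume (1). Then $Q$ is a $(j+1)$-acyclic orientable $(n+1)$-manifold with nonempty boundary. Hence $H_i(Q)=0$ for $i>n$, and $H_n(Q)\cong H^1(Q,\dd Q)$ is free. The torsion of $H_{n-1}(Q)$ is that of $H^n(Q)\cong H_1(Q,\dd Q)$. The last group embeds in $H_0(\dd Q)$ because $H_1(Q)=0$. This proves (2).

Assume (2). Lemma~\ref{lemQuasi} and Alexander duality give $\Hr_i(X_K/T)\cong\Hr^{n-i}(K)$. So we need a nonempty $K\subset S^{n-1}$ of dimension at most $n-2-j$ with $\Hr^k(K)\cong\Lambda_{n-k}$. These groups are free for $k=0,1$ and vanish for $k>n-2-j$.

The complex $S^1\cup_me^2$ embeds in $S^4$: take the set
\[
\{(e^{im\theta},\rho e^{i\theta})\mid 0\leqslant\rho\leqslant1,\ \theta\in\Ro\}\subset S^1\times D^2\subset S^3
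\]
and cone off the circle $\rho=1$ from a pole. Suspending, we see that $S^{k-1}\cup_me^k$ embeds piecewise linearly in $S^{n-1}$ for $2\leqslant k\leqslant n-3$. For each $k\geqslant1$ decompose $\Lambda_{n-k}$ into cyclic summands. Take a sphere $S^k$ for each summand $\Zo$, and a complex $S^{k-1}\cup_me^k$ for each summand $\Zo/m$. Place these pieces in disjoint balls, and join them by arcs to get a complex homotopy equivalent to their wedge. If there are no pieces, take one point. Adding $\operatorname{rk}\Lambda_n$ isolated points gives $K$.
\end{proof}

\section{Proof of Theorem~\ref{thmConv}}\label{secConv}

Until Lemma~\ref{lemAcyc}, the action is an arbitrary admissible one. Let $X_Z\subset X$ be the preimage of $Z$.

\begin{con}\label{conHG}
Let $G\subset Z$ be a face of type $(c,k)$. Since $c\geqslant3$, the weights of $T_G$ on the normal bundle $\nu_G$ of $X_G$ are pairwise non-proportional. So $\nu_G$ splits canonically into $c+k$ orientable $T$-invariant plane bundles. Their rotations form a torus $\wh T_G=T^c\times T^k\supset T_G$ whose action commutes with that of $T$. Together, $T$ and $\wh T_G$ generate an $n$-torus
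\[
H_G=(T\times\wh T_G)/T_G\supset T,
\]
which acts effectively on $\nu_G$. This construction is not available for $c=2$.
\end{con}

The next notion is a special case of the F-structures of Cheeger and Gromov~\cite{CG}.

\begin{defin}
A \emph{local extension} on an open set $N\subset X$ is a cover of $N$ by connected open sets $V_a$, each with a smooth effective action of an $n$-torus $H_a\supset T$ extending the action of $T$. Each component of $V_a\cap V_b$ must be invariant under both tori, and the two actions on it must agree up to an isomorphism $H_a\cong H_b$.

A local extension is \emph{adapted} if, for every face $G\subset Z$ and every $x\in X_G\cap V_a$, some subtorus of $H_a$ fixes $X_G$ near $x$ and acts there on $\nu_G$ as $\wh T_G$.
\end{defin}

In the adapted case, this subtorus and $T$ generate $H_a$ by a dimension count. Hence $H_a$ preserves $X_G\cap V_a$ and acts on $\nu_G$ as $H_G$. Note also that averaging a Riemannian metric over the tori $H_a$ does not depend on $a$. So there are metrics on $N$ invariant under all of them.

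\begin{lem}\label{lemExt}
Some neighborhood of $X_Z$ carries an adapted local extension.
\end{lem}

\begin{proof}
List the faces $G_1,G_2,\ldots$ contained in $Z$ in order of nondecreasing dimension. Suppose that an adapted local extension is given on a neighborhood $N$ of the compact set $X'=X_{G_1}\cup\cdots\cup X_{G_{i-1}}$, starting with $N=\varnothing$. Let $G=G_i$. All non-generic points of $X_G$ lie in $X'$.

The set $X'$ is invariant under the local tori. Choose open neighborhoods $N_0\Subset N_1\Subset N_2\Subset N$ of $X'$ with the same property. Choose a $T$-invariant metric on $X$ which is invariant under the local tori on $N_2$. Let $V$ be the image of the open $\varepsilon$-disc bundle of $\nu_G$ under the normal exponential map, and let $V'\subset V$ be its part over $X_G\cap N_1$. For small $\varepsilon$, the set $V$ is a tubular neighborhood of $X_G$, and
\[
V\cap N_0\subset V'\subset N_2.
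\]
Transfer the action of $H_G$ from $\nu_G$ to $V$. It extends the action of $T$. On $N_2$ the local tori are isometries which preserve $X_G$ and act on $\nu_G$ as $H_G$. They commute with the exponential map, so on $V'$ their action agrees with that of $H_G$. Thus $V$ and the old charts restricted to $N_0$ form a local extension on $N_0\cup V\supset X'\cup X_G$.

It is adapted on $N_0\cup V'$ by assumption. Let $y\in V\setminus V'$ lie in $X_{G'}$ for a face $G'\subset Z$. The point $y$ lies over a generic point of $X_G$, so $T_{G'}\subset T_G$. Near $y$, the manifold $X_{G'}$ is therefore the sum of those plane bundles of $\nu_G$ which are fixed by $T_{G'}$. The rotations of the other plane bundles form the required subtorus. This completes the induction step.
\end{proof}

\begin{prop}\label{propThom}
There are a locally closed topological submanifold $W\subset Q$ of codimension $2$ containing $Z$, and a real plane bundle $L\to W$, such that an open neighborhood of $W$ in $Q$ is homeomorphic to the total space of $L$, with $W$ as the zero section.
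\end{prop}

\begin{proof}
Take the local extension of Lemma~\ref{lemExt}. A point $x\in X_Z$ is generic in some $X_G$. Its stabilizer in a local torus $H$ is $\wh T_G$, with slice representation $\Co^c\times\Co^k\times\Ro^r$. By the slice theorem for $H$, a neighborhood of $x$ in $Q$ has the form~\eqref{eqChart}. The circle $H/T\cong\wh T_G/T_G$ rotates the factor $\Co$ with weight $\pm1$ and fixes the other factors.

Let $O\supset Z$ be the union of these neighborhoods. It carries local circle actions which agree up to inversion of the circle. Let $W\supset Z$ be their fixed point set, and let $\overline O$ be their orbit space. In~\eqref{eqChart}, we get $W$ by replacing $\Co$ with $\{0\}$, and $\overline O$ by replacing $\Co$ with $\Rg$. So $W$ is locally collared in $\overline O$. By Brown's theorem~\cite{Brown} it has an open collar $W\times[0,1)\subset\overline O$.

Over $W\times(0,1)$, the projection $O\to\overline O$ is a circle bundle with structure group $O(2)$. Hence it has the form $S(L)\times(0,1)$ for a plane bundle $L\to W$. The projection is proper, and it is bijective over $W$. Therefore the preimage of the collar is the open disc bundle of $L$.
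\end{proof}

The open sets $L$ and $Q\setminus Z$ cover $Q$. So the pair $(Q,Q\setminus Z)$ has the same homotopy cofiber as the pair
\begin{equation}\label{eqThomPair}
(L,L\setminus Z)=\bigl(L,\ (L\setminus W)\cup L|_{W\setminus Z}\bigr).
\end{equation}
This cofiber is the Thom space of $L$ over $(W,W\setminus Z)$.

\begin{lem}\label{lemAcyc}
For an action in $5$-general position, $L$ is trivial near $Z$.
\end{lem}

\begin{proof}
Consider a face $G$ of rank at most $3$ and a fixed point in it. Any four weights are independent, so $X_G$ is tangent to at most three coordinate lines at this point. Since $|I|\geqslant6$, at least three of the coordinates indexed by $I$ vanish on $X_G$. Hence $G\subset Z$, and $Q_3\subset Z$.

The space $Z$ is obtained from $Q_3$ by attaching homology cells of dimensions at least $4$. So $H^i(Z)\to H^i(Q_3)$ is injective for $i\leqslant3$ with any coefficients. By Proposition~\ref{propKnown}(3), $H^1(Z;\Zo/2)=0$ and $H^2(Z;\Zo)=0$. Thus $L|_Z$ is orientable and has zero Euler class, so it is trivial. A trivialization extends to a neighborhood of $Z$.
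\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmConv}]
By Lemma~\ref{lemAcyc}, we can shrink $W$ so that $L$ is trivial. Then the pair~\eqref{eqThomPair} is the product $(W,W\setminus Z)\times(\Ro^2,\Ro^2\setminus0)$. Its homotopy cofiber is $\Sigma^2C$, where $C$ is the mapping cone of $W\setminus Z\to W$. We obtain a map $Q\to\Sigma^2C$ which induces
\[
\Hr_i(Q)\to H_i(Q,Q\setminus Z)\cong\Hr_{i-2}(C).
\]
By Lemma~\ref{lemCompl}, this is an isomorphism for $i\geqslant5$. The same lemma shows that $C$ is connected, $H_1(C)=0$, and $H_*(C)$ is finitely generated. Since $H_4(Q)=0$, the group $H_2(C)$ embeds in $H_3(Q\setminus Z)$, so it is free.

Quillen's plus construction gives a homology equivalence $C\to C^+$ with $C^+$ simply connected. Let $Y$ be obtained from $C^+$ by attaching $3$-cells along a basis of $\pi_2(C^+)\cong H_2(C)$. Then $Y$ is $2$-connected, and $H_i(C)\cong H_i(Y)$ for $i\geqslant3$. The composition $Q\to\Sigma^2C\to\Sigma^2Y$ is thus an isomorphism in homology of degrees $\geqslant5$. In lower degrees both spaces have zero reduced homology.

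The complex $Y$ is simply connected and $H_*(Y)$ is finitely generated, so $Y$ is homotopy equivalent to a finite complex. It is $(j-1)$-connected by Proposition~\ref{propKnown}(2) and the Hurewicz theorem. If $Q$ is simply connected, the map $Q\to\Sigma^2Y$ is a homotopy equivalence by Whitehead's theorem. Together with Theorem~\ref{thmReal}, this proves the second statement.
\end{proof}

\section{Cup products and sharpness}\label{secCup}

\begin{proof}[Proof of Theorem~\ref{thmCup}(1)]
Use coefficients in $\Zo/2$. By Lemma~\ref{lemCompl}, $H^i(Q\setminus Z)=0$ for $i\geqslant4$. So the map $H^i(Q,Q\setminus Z)\to H^i(Q)$ is surjective for $i\geqslant4$ and bijective for $i\geqslant5$. By~\eqref{eqThomPair}, multiplication by the Thom class $u$ of $L$ identifies $H^{i-2}(W,W\setminus Z)$ with $H^i(Q,Q\setminus Z)$.

Lift the two given classes to $ua$ and $ub$. Their product is $u\,w_2(L)\,ab\neq0$, so $ab\neq0$. Then $u\,ab$ is a nonzero class of degree $d-2\geqslant6$, and its image in $H^{d-2}(Q)$ is nonzero.
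\end{proof}

For part (2) we construct an action whose plane bundle is nontrivial, and then blow up some faces. The vector bundle below is a topological analogue of Klyachko's toric vector bundles~\cite{Kl}, in which the distinguished line in the fiber is allowed to vary.

\begin{con}\label{conTwist}
Apply Lemmas~\ref{lemSpine} and~\ref{lemQuasi} to $Y=S^2\times S^5\times S^5$ with $j=2$. We get a quasitoric manifold $\pi\colon B\to P$, now considered with its full torus $T^m$, and a union of facets $A\simeq S^2\times S^5\times S^5$. Each vertex of $P$ lies in at least three facets of $A$. Let $O\cong A\times[0,1)$ be an open topological collar of $A$ in $P$. Let $\varphi\colon O\to\CP^1$ be a smooth map representing the projection to $S^2$.

Let $\xi$ be the tensor product of the equivariant line bundles associated with the facets of $A$. Its standard invariant section $s$ vanishes exactly over $A$, and is locally the product of the normal coordinates of the corresponding characteristic submanifolds. Over $\pi^{-1}(O)$ write $\Co^2=\gamma\oplus\gamma^\perp$, where $\gamma$ is the pullback of the tautological bundle by $\varphi\pi$. Glue the bundle $\Co^2$ over $\pi^{-1}(P\setminus A)$, with the trivial action on the fiber, to the bundle $(\gamma\otimes\xi)\oplus\gamma^\perp$ over $\pi^{-1}(O)$ by the map
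\[
(v_1,v_2)\mapsto(v_1\otimes s/|s|,\ v_2).
\]
This gives a smooth $T^m$-equivariant Hermitian bundle $\nu$ of rank $2$ over $B$. Put
\[
X^{(0)}=S(\nu\oplus\Ro),\qquad T=T^m\times S^1,\qquad n=m+2,
\]
where $S^1$ acts on $\nu$ by scalars. We call the points with zero component in $\nu$ \emph{poles}.
\end{con}

\begin{lem}\label{lemX0}
The manifold $X^{(0)}$ is simply connected, and the action of $T$ on it is admissible and in $4$-general position.
\end{lem}

\begin{proof}
As an $S^4$-bundle over $B$, the manifold $X^{(0)}$ is simply connected and has no odd cohomology. The fixed points are the poles over the vertices of $P$. The weights there are the weights $\beta_1,\ldots,\beta_m$ of $B$ together with $\tau$ and $\tau+\sum\beta_i$. Here $\tau$ is the character of $S^1$, and the sum is over the facets of $A$ at the vertex. These weights generate the character lattice, and their linear relation involves at least five of them.

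For $b\in B$, the torus $T^m_b\times S^1$ acts on $\nu_b$ by two characters which are either equal or part of a basis. Hence all stabilizers are connected.
\end{proof}

Let $Q^{(0)}=X^{(0)}/T$. Let $D\subset Q^{(0)}$ be the image of the set consisting of all poles and of all points over $A$ with $v_1=0$ or $v_2=0$. For a point over $A$, count the facets of $A$ containing it and the vanishing coordinates among $v_1,v_2$. If the total is at least $2$, it is the number $c$ in the type of the point. A pole not over $A$ has $c=2$. It follows that $D\subset Z_2$ is a closed union of faces, and that $D\cap Z_6$ is the union of the faces of type $(6,0)$ contained in $D$.

\begin{lem}\label{lemU}
Two classes in $H^7(Q^{(0)}\setminus D;\Qo)$ have a nonzero product.
\end{lem}

\begin{proof}
Along the standard section $P\to B$, the bundle $\xi$ has a trivialization in which $s$ is real and nonnegative. This trivializes $\nu$ along the section. The quotient of $S^4$ by scalars is the suspension of $\CP^1$. Over $x\in A$, the stabilizer in $T^m$ acts on $\CP^1$ by all rotations fixing $\varphi(x)$ and $\varphi(x)^\perp$, and over $x\notin A$ it acts trivially. Therefore $Q^{(0)}\setminus D\cong U\times(-1,1)$, where $U$ is obtained from
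\[
\{(x,\ell)\in P\times\CP^1\mid \ell\neq\varphi(x),\varphi(x)^\perp\text{ if }x\in A\}
\]
by collapsing the orbits of these rotations over $A$.

Let $U_A\subset U$ be the part over $A$. Then $U\setminus U_A=(P\setminus A)\times\CP^1\simeq S^2$. The conditions $x\in O$ and $\ell\neq\varphi(x),\varphi(x)^\perp$ define an open neighborhood of $U_A$. The sphere $\CP^1$ with these two points removed is the product of $\Ro$ and the unit tangent circle at $\varphi(x)$. Since $O\cong A\times[0,1)$ and the circles over $A$ are collapsed, this neighborhood is the product of $\Ro$ and the total space of $\varphi^*T\CP^1|_A$. Its zero section is $U_A\cong A\times\Ro$.

The Euler class $e$ of this bundle is twice a generator of $H^2(A)$. With $u$ denoting the Thom class, we get
\[
H^i(U)\cong H^i(U,U\setminus U_A)=u\cdot H^{i-2}(A)\quad\text{for }i\geqslant4.
\]
Let $a,b\in H^5(A)$ come from the two factors $S^5$. Then $(ua)(ub)=u\,e\,ab$, which is rationally nonzero.
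\end{proof}

\begin{lem}\label{lemBlow}
Let $X$ carry an admissible action in $4$-general position, and let $G$ be a face of type $(6,0)$. Some equivariant blow-up $\widetilde X$ of $X$ along $X_G$ carries an admissible action in $4$-general position, and $\Int(\widetilde X/T)=\Int Q\setminus G$.
\end{lem}

\begin{proof}
Orient the six plane bundles of $\nu_G$ so that $T_G=\{t_1t_2t_3=t_4t_5t_6\}$. This makes $\nu_G$ a complex bundle whose circle of scalars lies in $T$. Let $\widetilde X$ be the complex blow-up along $X_G$, with exceptional divisor $E=\mathbb P(\nu_G)$. The groups $H^{\odd}(X)$ and $H^{\odd}(E)$ vanish, so the exact sequence
\[
H^i(X)\to H^i(\widetilde X)\oplus H^i(X_G)\to H^i(E)
\]
gives $H^{\odd}(\widetilde X)=0$. The stabilizer of $[v]\in E$ is generated by the stabilizer of $v$ and the scalars, so it is connected.

At a fixed point of $X_G$, the relation among the weights has the form $\sum_{i=1}^6\epsilon_i\alpha_i+\beta=0$. Here the $\alpha_i$ are the normal weights, $\epsilon_i=\pm1$, $\sum\epsilon_i=0$, and $\beta$ is a signed sum of tangent weights of $X_G$. At the $l$-th fixed point of $E$ above it, the weights $\alpha_i$ with $i\neq l$ are replaced by $\alpha_i-\alpha_l$. The relation becomes $\sum_{i\neq l}\epsilon_i(\alpha_i-\alpha_l)+\beta=0$, and it involves at least five weights. So the fixed points are isolated and the action is in $4$-general position.

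The divisor $E$ has real codimension $2$ and is fixed by a circle. By Construction~\ref{conLocal}, this is impossible at a point with $k=0$. Hence $E/T\subset\dd(\widetilde X/T)$. Since $\widetilde X\setminus E=X\setminus X_G$, the last statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCup}(2)]
Apply Lemma~\ref{lemBlow} successively to the faces of type $(6,0)$ contained in $D$. At each step the remaining faces are replaced by their proper transforms, which are again faces of type $(6,0)$. Blow-ups do not change the fundamental group. So we obtain an admissible action in $4$-general position on a simply connected manifold, whose orbit space $Q$ satisfies
\[
\Int Q=\Int Q^{(0)}\setminus(D\cap Z_6).
\]
The closed subset $S=D\cap\Int Q$ consists of the generic points of finitely many faces of $Q^{(0)}$ of types $(c,0)$ with $2\leqslant c\leqslant5$. It is thus filtered by open homology cells of dimensions at least $n-5$. By~\eqref{eqDual}, $H_i(\Int Q,\Int Q\setminus S)=0$ for $i\geqslant7$. Since $\Int Q\setminus S\simeq Q^{(0)}\setminus D$, the restriction
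\[
H^7(Q;\Qo)\to H^7(Q^{(0)}\setminus D;\Qo)
\]
is surjective. Any lifts of the two classes from Lemma~\ref{lemU} have a nonzero product.
\end{proof}

This action is in $j$-general position for every $j\leqslant4$, and its orbit space is simply connected. Cup products of classes of positive degree vanish in a suspension, so both statements of Theorem~\ref{thmConv} fail for every $j\leqslant4$.

\end{document}
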